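\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[margin=2.5cm,footskip=1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}^{d-1}}
\newcommand{\e}{{\rm e}}
\renewcommand{\i}{{\rm i}}
\renewcommand{\d}{{\rm d}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\loc}{{\rm loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vB}{{\mathcal B}}
\newcommand{\vE}{{\mathcal E}}
\newcommand{\vG}{{\mathcal G}}
\newcommand{\vO}{{\mathcal O}}
\newcommand{\sS}{{\mathsf S}}
\DeclarePairedDelimiter\inp\langle\rangle
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
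\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\title[Low-energy scattering from one energy estimate]{Renormalized low-energy scattering from one energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For small long-range perturbations of slowly decaying attractive radial potentials we give a short proof of Skibsted's characterization of the generalized eigenfunctions of minimal growth, at all energies $\lambda\geq0$. The limiting absorption principle is the only result quoted from scattering theory. The main tool is an energy estimate outside an eikonal sphere in terms of Dirichlet data. It gives both the existence of the distorted Fourier transform and the density of its range. The eikonal equation is solved directly, and only two derivatives of the perturbation need to be small.
\end{abstract}

\maketitle
\tableofcontents

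\section{Introduction}\label{sec:intro}

We consider Schr\"odinger operators $H=-\Delta+V$ on $L^2(\R^d)$, $d\geq1$, with a long-range potential, and solutions of $(H-\lambda)u=0$ of minimal growth. For $\lambda>0$ these are well understood \cite{AH,Ho,GY}. To leading order each of them is the sum of an outgoing and an incoming distorted spherical wave. One of the two amplitudes can be prescribed freely in $\vG:=L^2(\Sph,\d\sigma)$, and a unitary scattering matrix then gives the other.

Derezi\'nski and Skibsted \cite{DS} extended this picture to $\lambda=0$ for attractive potentials of slow decay that are radial to leading order. Skibsted \cite{Sk2} then allowed small non-radial perturbations decaying no faster than the potential itself. In that case zero energy orbits may spiral, and the amplitudes must be read as functions of the initial direction of an orbit. The purpose of this paper is to give a short proof of the main result of that work, \cite[Theorem 6.3]{Sk2}. It appears below as Theorem \ref{thm:main}, under a somewhat weaker smallness assumption.

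\subsection{A priori quantum bounds}\label{subsec:lap}

Write $r=|x|$, $\hat x=x/r$, $\inp x=(1+r^2)^{1/2}$ and $L^2_{\pm1}=\inp x^{\mp1}L^2(\R^d)$. Inner products are linear in the second entry. Let $1_0$ and $1_j$, $j\geq1$, be the characteristic functions of $\{r<1\}$ and $\{2^{j-1}\leq r<2^j\}$. The Besov space $B$ and its dual $B^*$ have the norms
\[
\|v\|_B=\sum_{j\geq0}2^{j/2}\|1_jv\|,\qquad \|u\|_{B^*}=\sup_{j\geq0}2^{-j/2}\|1_ju\|,
\]
and $B_0^*\subset B^*$ is the closed subspace where $2^{-j/2}\|1_ju\|\to0$.

\begin{cond}\label{cond:lap}
The functions $V_1\in C^\infty(\R^d)$ and $V_2$ are real. For some $\mu\in(0,2)$, some $c>0$ and all multi-indices $\alpha$,
\[
V_1\leq-c\inp x^{-\mu},\qquad \partial^\alpha V_1=O(\inp x^{-\mu-|\alpha|}),\qquad -2V_1-x\cdot\nabla V_1\geq-cV_1.
\]
The function $V_2$ has compact support and is in $L^p$, with $p=2$ for $d\leq3$ and $p>d/2$ for $d\geq4$.
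\end{cond}

For $V=V_1+V_2$ the operator $H$ is self-adjoint on $H^2(\R^d)$, and we let $R(z)=(H-z)^{-1}$. For $\lambda\geq0$ put
\[
\vB=(\lambda+\inp x^{-\mu})^{1/4}B,\qquad \vB^*=(\lambda+\inp x^{-\mu})^{-1/4}B^*,\qquad \vB_0^*=(\lambda+\inp x^{-\mu})^{-1/4}B_0^*.
\]
Since $\mu<2$, the space $L^2_1$ is continuously and densely embedded in $\vB$. The following result is contained in \cite[Theorems 1.2 and 1.3]{Sk1}, the first part going back to \cite{FS}.

\begin{proposition}[LAP]\label{prop:lap}
Suppose Condition \ref{cond:lap}. For every $\lambda\geq0$ the limits
\[
R_\pm=R(\lambda\pm\i0)=\lim_{\eta\downarrow0}R(\lambda\pm\i\eta)
\]
exist in the norm of operators $L^2_1\to L^2_{-1}$, and they are continuous in $\lambda\geq0$ in this norm. They extend to bounded operators $\vB\to\vB^*$.
\end{proposition}

By elliptic regularity $R(\lambda\pm\i\eta)v\to R_\pm v$ in $H^2_\loc(\R^d)$ for $v\in L^2_1$. The objects to be described are
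\[
\vE_\lambda=\{u\in\vB^*\mid(H-\lambda)u=0\text{ as a distribution}\},\qquad \delta(\lambda)=(2\pi\i)^{-1}(R_+-R_-).
\]
Proposition \ref{prop:lap} is also the starting point of \cite{Sk2}, where the description of $\vE_0$ under its hypotheses alone is posed as an open problem.

\subsection{Earlier approaches}

Besides Proposition \ref{prop:lap}, the proof in \cite{Sk2} uses the following:
\begin{itemize}
\item the solution of the eikonal equation and the Sobolev bounds on geodesics from \cite{CS};
\item microlocal resolvent bounds and a microlocal Sommerfeld uniqueness theorem, in a pseudodifferential calculus uniform down to zero energy;
\item second order radiation condition bounds of the type introduced in \cite{HS};
\item approximate eigenfunctions with a controlled error.
\end{itemize}
We use none of these.

At positive energies Ito and Skibsted have given proofs without pseudodifferential operators. The one for $C^2$ potentials \cite{IS2} keeps the construction of \cite{CS} and strong radiation condition bounds. The one on manifolds \cite{IS1} follows the classical line of Sait\=o \cite{Sa}, see also \cite{Is,GY}, and works with first order bounds. It is the closest in method to the present paper. Recently Ito and Tagawa \cite{IT} obtained low-energy resolvent bounds by elementary commutator arguments. They treat short-range perturbations of radial potentials and do not discuss scattering theory. We know of no proof other than the original one that covers $\lambda=0$ for the class of \cite{Sk2}.

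\subsection{Ideas of the proof}

As in \cite{ACH,Sk2} we work in geodesic polar coordinates $(s,\sigma)$ for the metric $(\lambda-V_1)\,\d x^2$. In these coordinates $(H-\lambda)u=0$ becomes, for large $s$,
\[
-w''+D_s^*D_sw-w=O(s^{-2})w,
\]
where $w$ takes values in $\vG$ and $D_s$ is an angular gradient. The form is the same for $\lambda=0$ as for $\lambda>0$. Let $Q_s(\xi)=\|D_s\xi\|^2+s^{-2}\|\xi\|^2$. We show that the amplitude $a=\e^{-\i s}w$ of an outgoing solution obeys
\begin{equation}\label{eq:idea}
\sup_{s\geq t}\|a(s)-a(t)\|^2+\int_t^\infty Q_s(a(s))\,\d s\leq C\,tQ_t(a(t)).
\end{equation}

This estimate is used twice. First, the integral on the left is finite, so the right-hand side tends to zero along a sequence of $t$'s. Hence $a(s)$ converges, which defines the distorted Fourier transform. Second, we prescribe $a(t)=\tau$ on a large sphere and solve the exterior Dirichlet problem. For smooth $\tau$ the right-hand side is again small, so the limiting amplitude is close to $\tau$. Hence the transform has dense range. The theorem then follows from Green's formula and the Riesz representation theorem.

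Several ingredients are classical. Differentiating an energy on spheres goes back to Kato \cite{Ka}, and its use for outgoing solutions to Ikebe and Sait\=o \cite{IkS}. Deducing strong convergence of the amplitude from first order bounds is an idea from \cite{Sa,Is,IS1}. The final duality argument is of Agmon--H\"ormander type \cite{AH,Ho}. The smoothness of the distance function is due to Cruz-Sampedro and Skibsted \cite{CS}; we reprove what we need by commuting the eikonal equation with rotations. What we have not found in the literature is the estimate \eqref{eq:idea} in terms of Dirichlet data, and its use in place of approximate eigenfunctions.

\section{Class of potentials}\label{sec:class}

\begin{cond}\label{cond:main}
The potential is $V=V_\rad(r)+W+V_2$, where:
\begin{enumerate}[(1)]
\item $V_1=V_\rad(r)$ and $V_2$ satisfy Condition \ref{cond:lap}, and $V_\rad$ is constant near the origin.
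\item $W\in C^\infty(\R^d)$ is real, vanishes near the origin, and obeys $\partial^\alpha W=O(\inp x^{-\mu-|\alpha|})$ for all $\alpha$.
\end{enumerate}
We call $W$ \emph{$\epsilon$-small} if $\inp x^{\mu+|\alpha|}|\partial^\alpha W|\leq\epsilon$ on $\R^d$ for $|\alpha|\leq2$.
\end{cond}

In \cite{Sk2} the last bound is required for $|\alpha|\leq l$ with some $l=l(\mu,d)\geq4$, so the class treated there is included. From now on $W$ is $\epsilon$-small with $\epsilon$ sufficiently small. Then Condition \ref{cond:lap} also holds with $V_1=V_\rad+W$, and Proposition \ref{prop:lap} applies to $H$.

For $\lambda\geq0$ let
\[
K=\lambda-V_\rad-W,\qquad f=(\lambda-V_\rad)^{1/2},\qquad S_0(r)=\int_0^rf(r')\,\d r'.
\]
Note that $\vB=f^{1/2}B$, $\vB^*=f^{-1/2}B^*$ and $\vB_0^*=f^{-1/2}B_0^*$. Until the end of the proof of Proposition \ref{prop:eik}, the positive constants $c,C$ and those implicit in $O(\cdot)$ and $\asymp$ depend only on $V_\rad$ and $d$. Constants $C_W$ may also depend on $W$. None of them depends on $\lambda$. Since $f^2\geq c\inp x^{-\mu}$,
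\begin{equation}\label{eq:symb}
r^{|\alpha|}|\partial^\alpha V_\rad|\leq Cf^2\quad\text{and}\quad r^{|\alpha|}|\partial^\alpha W|\leq C\epsilon f^2\quad\text{for }|\alpha|\leq2.
\end{equation}
For $|\alpha|=3$ the second bound holds with $C_W$ in place of $C\epsilon$.

The function $S_0$ maps $[0,\infty)$ bijectively onto itself. Define $h$ by $h(S_0(r))=rf(r)$. Then $h(0)=0$ and
\[
h'(S_0(r))=1+\frac{rf'}f=\frac{2\lambda-2V_\rad-rV_\rad'}{2f^2}.
\]
The virial inequality in Condition \ref{cond:lap} and \eqref{eq:symb} give
\begin{equation}\label{eq:h}
c\leq h'(s)\leq C,\qquad h(s)\asymp s,\qquad |h''(s)|\leq C/s.
\end{equation}

\section{Eikonal equation}\label{sec:eik}

The metric $g=K\,\d x^2$ is complete, because $K\asymp f^2$ and $S_0$ is unbounded. For $\sigma\in\Sph$ let $s\mapsto\Phi(s,\sigma)$ be the unit speed geodesic leaving the origin in the direction $\sigma$. Let $m(s,\sigma)$ be the absolute value of the Jacobian of $\Phi$ with respect to $\d s\,\d\sigma$, and let $S(x)$ be the $g$-distance from $x$ to the origin. These are the objects denoted by $\Phi$, $m_\epsilon$ and $S_\epsilon$ in \cite{Sk2}.

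\begin{proposition}\label{prop:eik}
There is $\epsilon_0>0$, depending only on $V_\rad$ and $d$, such that the following holds for all $\epsilon_0$-small $W$ and all $\lambda\geq0$.
\begin{enumerate}[\normalfont(1)]
\item\label{it:diffeo} The map $\Phi:(0,\infty)\times\Sph\to\R^d\setminus\{0\}$ is a diffeomorphism, $S\circ\Phi=s$, $|\nabla S|^2=K$ and $S\asymp rf$.
\item\label{it:kappa} The function $\kappa=\partial_s\ln(Km)$ obeys $|\kappa|\leq Cs^{-1}$ and $K^{-1/2}|\nabla\kappa|\leq C_Ws^{-2}$.
\item\label{it:convex} If $\phi$ is a smooth real function of $\sigma$ alone, then
\[
\partial_s\bigl(h(s)K^{-1}|\nabla\phi|^2\bigr)\leq-cK^{-1}|\nabla\phi|^2.
\]
\end{enumerate}
Here $\nabla$ is the Euclidean gradient in $x=\Phi(s,\sigma)$.
\end{proposition}

\begin{proof}
Fix $\sigma$, and let $\theta$ be the angle between $x=\Phi(s,\sigma)$ and $\partial_s\Phi$. Let $(0,s^*)$ be the maximal interval on which $m\neq0$, $x\neq0$ and $\theta<\pi/4$. Near each point of this arc $\Phi$ is invertible, so the coordinate $s$ defines a smooth local function of $x$. Until Step IV the letter $S$ denotes this function. By the Gauss lemma
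\[
|\nabla S|^2=K,\qquad \nabla S\cdot\nabla=K\partial_s.
\]
The estimates in Steps I--III are made on the arc.

Let $\Omega,\Omega_1,\dots$ range over the vector fields $x_i\partial_j-x_j\partial_i$, and put
\[
M_n(s)=s^{-1}\max|\Omega_1\cdots\Omega_nS|.
\]
(For $d=1$ read $M_n=0$.) These functions vanish for small $s$, where $S$ is radial. We shall use that $\Omega K=-\Omega W$ and $\Omega(\nabla\phi\cdot\nabla\psi)=\nabla\Omega\phi\cdot\nabla\psi+\nabla\phi\cdot\nabla\Omega\psi$.

\step{I} (One rotation.) We have $\partial_sS_0(r)=fK^{-1/2}\cos\theta\asymp1$, and so $rf\asymp s$ by \eqref{eq:h}. Applying $\Omega$ to the eikonal equation gives $2K\partial_s\Omega S=-\Omega W$. Hence $|\partial_s\Omega S|\leq C\epsilon$ and $M_1\leq C\epsilon$. Since $rK^{1/2}\sin\theta=|x\wedge\nabla S|\leq CsM_1$, we get $\theta\leq C\epsilon$, and therefore
\begin{equation}\label{eq:first}
\nabla S=f\bigl(\hat x+O(\epsilon)\bigr),\qquad S_0(r)=s\bigl(1+O(\epsilon)\bigr).
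\end{equation}
In particular every unit vector is a bounded combination of $f^{-1}\nabla S$ and a vector orthogonal to $x$. Thus for any function $\phi$
\begin{equation}\label{eq:frame}
|\nabla\phi|\leq Cf\bigl(s^{-1}\max|\Omega\phi|+|\partial_s\phi|\bigr).
\end{equation}

\step{II} (Two and three rotations.) A second rotation gives
\[
2K\partial_s\Omega_1\Omega_2S=-\Omega_1\Omega_2W-2\nabla\Omega_1S\cdot\nabla\Omega_2S.
\]
By \eqref{eq:frame} we have $|\nabla\Omega S|\leq Cf(M_2+\epsilon)$, so $|\partial_s\Omega_1\Omega_2S|\leq C_1(\epsilon+M_2^2)$. Let $4C_1^2\epsilon<1$. If $M_2\leq2C_1\epsilon$ on $(0,s]$, then integration gives $M_2(s)<2C_1\epsilon$. By continuity this bound holds on the whole arc. Consequently
\begin{equation}\label{eq:second}
|\nabla\Omega S|\leq C\epsilon f,\qquad |\nabla\Omega_1\Omega_2S|\leq Cf(M_3+\epsilon).
\end{equation}
A third rotation expresses $2K\partial_s\Omega_1\Omega_2\Omega_3S$ as $-\Omega_1\Omega_2\Omega_3W$ plus three terms of the form $-2\nabla\Omega_iS\cdot\nabla\Omega_j\Omega_kS$. Hence $|\partial_s\Omega_1\Omega_2\Omega_3S|\leq C_W+C_2\epsilon M_3$. If $C_2\epsilon\leq1/2$, integration gives $\sup_{(0,s]}M_3\leq2C_W$.

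\step{III} (Cartesian derivatives.) At a given point $x$ let $e\perp x$ be a unit vector, and let $A$ be the antisymmetric matrix $Ay=(\hat x\cdot y)e-(e\cdot y)\hat x$. The vector field $\Omega_e=Ay\cdot\nabla_y$ is a combination of the $\Omega$'s with bounded constant coefficients. At $x$ we have $\nabla\Omega_eS=r\nabla^2S\,e-A\nabla S$. So \eqref{eq:first} and \eqref{eq:second} give
\begin{equation}\label{eq:hess}
\nabla^2S\,e=\frac fr\bigl(e+O(\epsilon)\bigr).
\end{equation}
Together with $\nabla^2S\,\nabla S=\frac12\nabla K$ this yields $|\nabla^2S|\leq Cf/r$. Similarly, for unit vectors $e,e'\perp x$,
\[
r^2\nabla^3S(e,e',\cdot)=\nabla\Omega_e\Omega_{e'}S+O(f),\qquad \nabla^3S(\nabla S,\cdot,\cdot)=\tfrac12\nabla^2K-(\nabla^2S)^2,
\]
which yields $|\nabla^3S|\leq C_Wf/r^2$. Liouville's formula $\partial_s\ln m=\operatorname{div}(K^{-1}\nabla S)$ shows that $\kappa=K^{-1}\Delta S$. The bounds in \ref{it:kappa} follow.

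\step{IV} (Conclusion.) Suppose $s^*<\infty$. Then $m\neq0$ at $s^*$, since $\kappa$ is bounded near $s^*$. By Step I also $x\neq0$ and $\theta\leq C\epsilon$ there. This contradicts maximality, so $s^*=\infty$ for all $\sigma$. Thus the exponential map of the complete metric $g$ at the origin has no critical points. It is therefore a covering map \cite[Chapter 7, Section 3]{dC}, and hence a diffeomorphism onto $\R^d$. In particular $s$ is the distance to the origin, and \ref{it:diffeo} and \ref{it:kappa} are proved.

For \ref{it:convex} we differentiate $\nabla S\cdot\nabla\phi=0$ and get $K\partial_s\nabla\phi=-\nabla^2S\,\nabla\phi$. By \eqref{eq:first} the direction of $\nabla\phi$ is within $O(\epsilon)$ of $x^\perp$. So, wherever $\nabla\phi\neq0$, \eqref{eq:hess} and \eqref{eq:first} give
\[
\partial_s\ln|\nabla\phi|^2=-\frac{2+O(\epsilon)}{rf},\qquad \partial_s\ln K=\frac{2rf'/f+O(\epsilon)}{rf}.
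\]
Subtracting, and using \eqref{eq:h} and \eqref{eq:first},
\[
\partial_s\ln\bigl(K^{-1}|\nabla\phi|^2\bigr)=-\frac{2h'(S_0(r))+O(\epsilon)}{h(S_0(r))}=-\frac{2h'(s)+O(\epsilon)}{h(s)}.
\]
Since $h'\geq c$, this proves \ref{it:convex} for small $\epsilon$.
\end{proof}

\subsection{Polar form of the equation}\label{subsec:polar}

No further smallness is needed. From now on $W$ is a fixed $\epsilon_0$-small perturbation, and constants may depend on $V$. We identify $x$ with $(s,\sigma)$, write a prime for $\partial_s$, and put $\rho=Km$. To a solution $u$ and a source $v$ we associate the $\vG$-valued functions of $s$
\[
w=w_u=\rho^{1/2}u,\qquad \hat v=\rho^{1/2}K^{-1}v.
\]
Norms and inner products of such functions at fixed $s$ are those of $\vG$. Since $\d x=m\,\d s\,\d\sigma$ and $S\asymp rf$,
\begin{equation}\label{eq:dict}
\int\bar uv\,\d x=\int\inp{w,\hat v}\,\d s,\quad \int K|u|^2\,\d x=\int\|w\|^2\,\d s,\quad \int s^2\|\hat v\|^2\,\d s\leq C\|v\|^2_{L^2_1}.
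\end{equation}

For fixed $\lambda$ and $r\geq1$ we have $K/S\asymp f/r$ and $S\asymp r^\beta$, where $\beta=1$ if $\lambda>0$ and $\beta=1-\mu/2$ if $\lambda=0$. So each dyadic shell in $r$ meets boundedly many dyadic shells in $S$, and conversely. It follows, with constants depending on $\lambda$, that
\begin{equation}\label{eq:besov}
\|u\|_{\vB^*}^2\asymp\sup_{T\geq1}\frac1T\int_0^T\|w\|^2\,\d s,\qquad u\in\vB_0^*\iff\lim_{T\to\infty}\frac1T\int_0^T\|w\|^2\,\d s=0.
\end{equation}

By the Gauss lemma $g=\d s^2+g_s$, with $g_s$ a metric on $\Sph$. Let $|\cdot|_s$ be the corresponding norm on covectors, so that $K^{-1}|\nabla\phi|^2=|\phi'|^2+|\d_\sigma\phi|_s^2$. For $\xi\in H^1(\Sph)$ define
\[
D_s\xi=\d_\sigma\xi-\tfrac12\xi\,\d_\sigma\ln\rho,\qquad \|D_s\xi\|^2=\int|D_s\xi|_s^2\,\d\sigma,\qquad Q_s(\xi)=\|D_s\xi\|^2+s^{-2}\|\xi\|^2.
\]
We often drop the subscript on $D_s$. Then
\begin{equation}\label{eq:form}
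\int|\nabla u|^2\,\d x=\int\bigl(\|w'-\tfrac12\kappa w\|^2+\|Dw\|^2\bigr)\,\d s.
\end{equation}
Hence, away from the origin and $\supp V_2$, the equation $(H-\lambda-\i\eta)u=v$ reads
\begin{equation}\label{eq:ode}
-w''+D^*Dw+qw-k^2w=\hat v,\qquad q=\tfrac12\kappa'+\tfrac14\kappa^2=O(s^{-2}),\qquad k^2=1+\frac{\i\eta}K.
\end{equation}

Proposition \ref{prop:eik}\ref{it:convex} says that $\partial_s(h|\zeta|_s^2)\leq-c|\zeta|_s^2$ for every fixed covector $\zeta$. Moreover $\partial_sD_s\xi=-\frac12\xi\,\d_\sigma\kappa$ for fixed $\xi$, and $|\d_\sigma\kappa|_s\leq Cs^{-2}$. By the Cauchy--Schwarz inequality
\begin{subequations}
\begin{equation}\label{eq:mono}
\partial_s\bigl(h\|D_s\xi\|^2\bigr)\leq-c\|D_s\xi\|^2+Cs^{-2}\|\xi\|^2,
\end{equation}
and by integration
\begin{equation}\label{eq:fixed}
\int_t^\infty Q_s(\xi)\,\d s\leq C\,tQ_t(\xi)\qquad\text{for }t>0,\ \xi\in H^1(\Sph).
\end{equation}
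\end{subequations}

\section{Quantum bounds}\label{sec:bounds}

Let $\vO_t=\{S>t\}$. For a solution $u$ in $\vO_t$ with source $v\in L^2_1$ we measure the data by
\[
\omega(t)=tQ_t(w(t))+\int_t^\infty s^2\|\hat v\|^2\,\d s.
\]
In this section $t_0\geq1$ is large, in particular $\supp V_2\subset\{S<t_0\}$. The number $t_0$ and all constants can be chosen uniformly for $\lambda$ in bounded subsets of $[0,\infty)$. For $\eta>0$ we take the root $k=k_1+\i k_2$ in \eqref{eq:ode} with $k_1\geq1$ and $k_2>0$.

\begin{lemma}\label{lem:energy}
There are $t_0$ and $C$ with the following property. Let $t\geq t_0$, $0<\eta\leq\min_{S=t}K$ and $v\in L^2_1$, and let $u\in H^2(\vO_t)$ solve $(H-\lambda-\i\eta)u=v$ in $\vO_t$. Then
\begin{equation}\label{eq:energy}
\int_t^\infty\bigl(\|w'-\i kw\|^2+Q_s(w)\bigr)\,\d s\leq C\omega(t).
\end{equation}
\end{lemma}

\begin{proof}
Put $p=w'-\i kw$. We consider the energy and the flux
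\[
E=h\bigl(\|p\|^2-\|Dw\|^2\bigr),\qquad J=\Im\inp{w,w'}=\inp{w,k_1w}+\Im\inp{w,p}.
\]
Both are locally absolutely continuous on $[t,\infty)$. We show that $E-MJ/s$ is increasing up to a source term, if $M$ is a large constant.

\step{I} (The energy.) By \eqref{eq:ode} and the definition of $p$,
\[
p'=-\i kp+D^*Dw+(q-\i k')w-\hat v,\qquad D(w')=Dp+\i kDw+\i w\,\d_\sigma k.
\]
The two terms $2\Re\inp{Dp,Dw}$ cancel in $E'$, and we are left with
\begin{align*}
E'={}&h'\|p\|^2-\partial_s\bigl(h\|D_s\xi\|^2\bigr)\big|_{\xi=w(s)}+2h\int k_2\bigl(|p|^2+|Dw|_s^2\bigr)\,\d\sigma\\
&-2h\Re\bigl(\inp{p,\i k'w}+\inp{Dw,\i w\,\d_\sigma k}\bigr)+2h\Re\inp{p,qw-\hat v}.
\end{align*}
Differentiating $k^2$ and using $\eta/K=2k_1k_2$ gives $|\nabla k|\leq k_2|\nabla K|/K$. Thus $|k'|+|\d_\sigma k|_s\leq Ck_2/s$, and the third and fourth terms together are at least $-Cs^{-1}\inp{w,k_2w}$. The last term is at least $-\frac12h'\|p\|^2-C(s^{-2}\|w\|^2+s^2\|\hat v\|^2)$. With \eqref{eq:h} and \eqref{eq:mono} we obtain
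\begin{equation}\label{eq:Eprime}
E'\geq c\bigl(\|p\|^2+\|Dw\|^2\bigr)-C\bigl(s^{-2}\|w\|^2+s^{-1}\inp{w,k_2w}+s^2\|\hat v\|^2\bigr).
\end{equation}

\step{II} (The flux.) Since $k_1\geq1$, we have $J\geq\frac12\|w\|^2-\frac12\|p\|^2$. By \eqref{eq:ode},
\[
-J'=2\inp{w,k_1k_2w}+\Im\inp{w,\hat v}\geq2\inp{w,k_2w}-\|w\|\,\|\hat v\|.
\]
Therefore
\begin{equation}\label{eq:Jprime}
-(J/s)'\geq\tfrac14s^{-2}\|w\|^2+2s^{-1}\inp{w,k_2w}-\tfrac12s^{-2}\|p\|^2-\|\hat v\|^2.
\end{equation}

\step{III} (Integration.) Let $G=E-MJ/s$. Fix first $M$ and then $t_0$ sufficiently large. Adding $M$ times \eqref{eq:Jprime} to \eqref{eq:Eprime} gives
\begin{equation}\label{eq:Gprime}
G'\geq c\bigl(\|p\|^2+Q_s(w)\bigr)-Cs^2\|\hat v\|^2\qquad\text{for }s\geq t.
\end{equation}
Since $u\in H^1(\vO_t)$ and $K|k|^2=|K+\i\eta|$ is bounded, \eqref{eq:dict} and \eqref{eq:form} show that $\|w'\|^2+\|Dw\|^2+\|kw\|^2$ is integrable on $(t,\infty)$. Hence so is $G/s$, and $G(s_n)\to0$ for some sequence $s_n\to\infty$.

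At $s=t$ we have $k_1\leq2$, so $J\leq3\|w\|^2+\|p\|^2$ there. We may assume $M/t\leq h(t)$ for $t\geq t_0$. Then
\[
-G(t)\leq h\|Dw\|^2+3Mt^{-1}\|w\|^2\leq C\,tQ_t(w(t)).
\]
Now integrate \eqref{eq:Gprime} from $t$ to $s_n$ and let $n\to\infty$.
\end{proof}

We call $u$ an \emph{outgoing solution} in $\vO_t$ with source $v$ if there are $\eta_n\downarrow0$ and solutions $u_n\in H^2(\vO_t)$ of $(H-\lambda-\i\eta_n)u_n=v$ such that $u_n\to u$ in $H^2(\{t<S<T\})$ for every $T>t$.

\begin{proposition}\label{prop:key}
Let $t\geq t_0$, and let $u$ be an outgoing solution in $\vO_t$ with source $v\in L^2_1$. Then $a=\e^{-\i s}w$ obeys
\begin{equation}\label{eq:key}
\sup_{s\geq t}\|a(s)-a(t)\|^2+\int_t^\infty\bigl(\|a'\|^2+Q_s(a)\bigr)\,\d s\leq C\omega(t).
\end{equation}
\end{proposition}

\begin{proof}
As $\eta_n\to0$ we have $k\to1$ locally uniformly, and the traces at $s=t$ converge in $H^1(\Sph)$. So the bound on the integral follows from Lemma \ref{lem:energy}.

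Put $b=a-a(t)$ and consider $j=\|b\|^2+\Im\inp{b,b'}$, which is the flux of $\e^{\i s}b$. By \eqref{eq:ode} with $k=1$,
\[
j'=\Im\inp{b,a''+2\i a'}=\Im\bigl(\inp{Db,Da}+\inp{b,qa-\e^{-\i s}\hat v}\bigr).
\]
Hence
\[
|j'|\leq C\bigl(Q_s(a(s))+Q_s(a(t))+s^2\|\hat v\|^2\bigr).
\]
By the bound just proved and \eqref{eq:fixed}, the integral of the right-hand side over $(t,\infty)$ is at most $C\omega(t)$. Since $j(t)=0$, we get $\|b\|^2\leq\|a'\|^2+C\omega(t)$ on $(t,\infty)$. Finally
\[
\|b(s)\|^2\leq2\int_s^{s+1}\bigl(\|b\|^2+\|a'\|^2\bigr)\leq C\omega(t).\qedhere
\]
\end{proof}

\section{Distorted Fourier transform}\label{sec:dft}

Fix $\lambda\geq0$. For $\tau\in\vG$ introduce the spherical waves
\[
\phi^\pm[\tau]=\pi^{1/2}(Km)^{-1/2}\e^{\pm\i S}\tau(\sigma).
\]
By \eqref{eq:besov} the maps $\phi^\pm:\vG\to\vB^*$ are bounded.

\begin{proposition}\label{prop:dft}
For $v\in L^2_1$ the limits
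\begin{equation}\label{eq:F}
F^\pm v=F^\pm(\lambda)v=\lim_{s\to\infty}\pi^{-1/2}\bigl(\e^{\mp\i S}(Km)^{1/2}R_\pm v\bigr)(\Phi(s,\cdot))
\end{equation}
exist in $\vG$, and
\begin{equation}\label{eq:asym}
R_\pm v-\phi^\pm[F^\pm v]\in\vB_0^*.
\end{equation}
Moreover:
\begin{enumerate}[\normalfont(1)]
\item\label{it:delta} The maps $F^\pm$ extend to bounded operators $\vB\to\vG$ with $(F^\pm)^*F^\pm=\delta(\lambda)$.
\item\label{it:dual} There is $C=C(\lambda)$ such that $|\inp{u,v}|\leq C\|u\|_{\vB^*}\|F^+v\|$ for all $u\in\vE_\lambda$ and $v\in L^2_1$.
\item\label{it:dense} The subspaces $F^\pm L^2_1$ are dense in $\vG$.
\end{enumerate}
\end{proposition}

\begin{proof}
Complex conjugation interchanges $R_+$ and $R_-$ and commutes with $\delta(\lambda)$. So it suffices to treat the upper sign.

\step{I} (Existence.) The function $R_+v$ is an outgoing solution in $\vO_t$ for every $t\geq t_0$. Let $a=\e^{-\i s}w$ be its amplitude. By \eqref{eq:key} with $t=t_0$, the function $s\mapsto Q_s(a(s))$ is integrable at infinity. Hence $\liminf_{t\to\infty}\omega(t)=0$. Now \eqref{eq:key} for general $t$ shows that $a(s)$ is Cauchy as $s\to\infty$. This proves \eqref{eq:F}, and \eqref{eq:asym} follows from \eqref{eq:besov}.

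\step{II} (Green's formula.) Let $u\in\vB^*$ solve $(H-\lambda)u=v_1\in L^2_1$, and let $v,w,a$ be as in Step I. Choose a real $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi_T=\chi(s/T)$ for $T\geq t_0$. We may test the equation for $u$ against $\chi_TR_+v$, which is in $H^2$ and has compact support. By \eqref{eq:dict} and \eqref{eq:ode} this gives
\[
\inp{u,\chi_Tv}-\inp{v_1,\chi_TR_+v}=\int\inp{w_u,2\chi_T'w'+\chi_T''w}\,\d s.
\]
Here $w'=\e^{\i s}(\i a+a')$, where $a\to\pi^{1/2}F^+v$ and $\|a'\|$ is square integrable at infinity. Using \eqref{eq:besov} for $w_u$ we conclude that
\begin{equation}\label{eq:green}
\inp{u,v}-\inp{v_1,R_+v}=2\i\pi^{1/2}\lim_{T\to\infty}\int\chi_T'\inp{w_u,\e^{\i s}F^+v}\,\d s.
\end{equation}

For $v_1=0$ this gives \ref{it:dual}, again by \eqref{eq:besov}. For $u=R_+v_1$ we have $w_u=\pi^{1/2}\e^{\i s}F^+v_1+o(1)$. Since $\int\chi_T'\,\d s=-1$, formula \eqref{eq:green} then becomes
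\[
\inp{v_1,\delta(\lambda)v}=\inp{F^+v_1,F^+v}.
\]
By Proposition \ref{prop:lap} this proves \ref{it:delta}.

\step{III} (Dense range.) Let $\tau\in C^\infty(\Sph)$ and $t\geq t_0$. Choose $\psi\in C_{\rm c}^\infty(\R^d\setminus\{0\})$ with $w_\psi(t)=\e^{\i t}\tau$. Let $H_t$ be the self-adjoint Dirichlet realization of $-\Delta+V$ in $\vO_t$. For $z=\lambda+\i\eta$, $\eta>0$, the function
\[
u_\eta=\psi-(H_t-z)^{-1}(H-z)\psi\in H^2(\vO_t)
\]
solves $(H-z)u_\eta=0$ in $\vO_t$ and has the same boundary values as $\psi$.

By Lemma \ref{lem:energy} the family $u_\eta$ is bounded in $H^1(\{t<S<T\})$ for each $T$ as $\eta\to0$. So along some sequence $\eta_n\downarrow0$ it converges in $L^2$ on each of these sets. Differences of the $u_\eta$ vanish on $\partial\vO_t$, so by the elliptic estimate up to the boundary the convergence holds in $H^2$ on these sets. The limit $u$ is thus an outgoing solution with source zero and with $a(t)=\tau$.

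Let $\vartheta$ be a smooth function which is $0$ near $\{S\leq t\}$ and $1$ on $\vO_{t+1}$. Then $\vartheta u_\eta=R(z)[-\Delta,\vartheta]u_\eta$. Proposition \ref{prop:lap} gives $\vartheta u=R_+v$, where $v=[-\Delta,\vartheta]u\in L^2_1$. By \eqref{eq:key} applied to $u$,
\[
\|\pi^{1/2}F^+v-\tau\|^2\leq C\,tQ_t(\tau).
\]
The function $t\mapsto Q_t(\tau)$ is integrable at infinity by \eqref{eq:fixed}. Hence the right-hand side can be made arbitrarily small by the choice of $t$, and \ref{it:dense} follows.
\end{proof}

By \ref{it:delta} we have $\|F^+v\|=\|F^-v\|$ for $v\in\vB$. By \ref{it:dense} there is therefore a unique unitary operator $\sS(\lambda)$ on $\vG$, the \emph{scattering matrix}, such that
\begin{equation}\label{eq:S}
F^+(\lambda)=\sS(\lambda)F^-(\lambda).
\end{equation}
The operators $F^\pm(\lambda)$ and $\sS(\lambda)$ are those of \cite{Sk2}, where the limits \eqref{eq:F} are taken for $v\in\inp x^{-3}L^2$ and then extended by continuity.

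\section{Characterization of generalized eigenfunctions}\label{sec:char}

We can now state and prove the main result.

\begin{thm}\label{thm:main}
Suppose Condition \ref{cond:main}. There is $\epsilon_0>0$, depending only on $V_\rad$ and $d$, such that the following holds for every $\epsilon_0$-small $W$ and every $\lambda\geq0$. For $u\in\vE_\lambda$ and $\tau,\tilde\tau\in\vG$ consider the relation
\begin{subequations}
\begin{equation}\label{eq:main1}
u-\pi^{1/2}(Km)^{-1/2}\bigl(\e^{\i S}\tau(\sigma)-\e^{-\i S}\tilde\tau(\sigma)\bigr)\in f^{-1/2}B_0^*.
\end{equation}
\begin{enumerate}[\normalfont(1)]
\item\label{it:m1} For each $\tau$ exactly one pair $(u,\tilde\tau)$ satisfies \eqref{eq:main1}, namely
\begin{equation}\label{eq:main2}
u=2\pi\i F^+(\lambda)^*\tau,\qquad \tilde\tau=\sS(\lambda)^{-1}\tau.
\end{equation}
\item\label{it:m2} For each $u$ exactly one pair $(\tau,\tilde\tau)$ satisfies \eqref{eq:main1}, and
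\begin{equation}\label{eq:main3}
2\pi\|\tau\|^2=\lim_{T\to\infty}\frac1T\int_{S\leq T}K|u|^2\,\d x.
\end{equation}
\item\label{it:m3} The wave matrix $F^+(\lambda)^*$, and hence the map $\tau\mapsto u$, is a bi-continuous linear isomorphism $\vG\to\vE_\lambda$.
\item\label{it:m4} The operators $F^+(\lambda)f^{1/2}:B\to\vG$ and $\delta(\lambda):f^{1/2}B\to\vE_\lambda$ are surjective.
\end{enumerate}
\end{subequations}
\end{thm}

\begin{proof}
Write $u_\tau=2\pi\i(F^+)^*\tau\in\vB^*$. Relation \eqref{eq:main1} says that $u-\phi^+[\tau]+\phi^-[\tilde\tau]\in\vB_0^*$.

\step{I} (Uniqueness of the amplitudes.) The mean value of $\e^{2\i s}$ over $[0,T]$ tends to zero. So by \eqref{eq:dict} and \eqref{eq:besov}, relation \eqref{eq:main1} implies
\begin{equation}\label{eq:mean}
\lim_{T\to\infty}\frac1T\int_{S\leq T}K|u|^2\,\d x=\pi\bigl(\|\tau\|^2+\|\tilde\tau\|^2\bigr).
\end{equation}
Applied to $u=0$, this shows by linearity that $u$ determines $\tau$ and $\tilde\tau$.

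\step{II} (Existence.) Let $\tau=F^+v$ with $v\in L^2_1$. By Proposition \ref{prop:dft}\ref{it:delta} we have $u_\tau=R_+v-R_-v\in\vE_\lambda$. By \eqref{eq:asym} and \eqref{eq:S}, relation \eqref{eq:main1} holds for $u_\tau$ with $\tilde\tau=F^-v=\sS(\lambda)^{-1}\tau$. Such $\tau$ are dense in $\vG$, all the maps involved are bounded, and $\vE_\lambda$ and $\vB_0^*$ are closed in $\vB^*$. Hence for every $\tau\in\vG$ the formulas \eqref{eq:main2} define a solution of \eqref{eq:main1} with $u\in\vE_\lambda$.

\step{III} (Completeness.) Let $u\in\vE_\lambda$. By Proposition \ref{prop:dft}\ref{it:dual} the map $F^+v\mapsto\inp{u,v}$ is a well-defined bounded linear functional on $F^+L^2_1$. By the Riesz representation theorem there is $\tau'\in\vG$ with $\inp{u,v}=\inp{\tau',F^+v}$ for all $v\in L^2_1$. Thus $u=(F^+)^*\tau'$, which is $u_\tau$ for $\tau=(2\pi\i)^{-1}\tau'$.

\step{IV} (Conclusion.) By Steps I--III, every triple satisfying \eqref{eq:main1} is of the form \eqref{eq:main2}, and every $u\in\vE_\lambda$ occurs in exactly one such triple. Since $\sS(\lambda)$ is unitary, \eqref{eq:mean} gives \eqref{eq:main3}. This proves \ref{it:m1} and \ref{it:m2}.

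By \eqref{eq:main3} and \eqref{eq:besov} we have $\|\tau\|\leq C\|u_\tau\|_{\vB^*}$, which gives \ref{it:m3}. Since its adjoint is bounded below, $F^+:\vB\to\vG$ is onto by the closed range theorem. Then $\delta(\lambda)=(F^+)^*F^+$ maps $\vB=f^{1/2}B$ onto $\vE_\lambda$, and \ref{it:m4} is proved.
\end{proof}

\subsection{Concluding remarks}

The regularity of the theory at zero energy, also established in \cite{Sk2}, follows from the same estimate \eqref{eq:key}.

\begin{proposition}
For $v\in L^2_1$ the functions $F^\pm(\lambda)v$ are continuous in $\lambda\geq0$, and $\sS(\lambda)$ is strongly continuous in $\lambda\geq0$.
\end{proposition}

\begin{proof}
Let $a_\lambda$ and $\omega_\lambda$ be the quantities of Section \ref{sec:bounds} for $R(\lambda+\i0)v$. This function is continuous in $\lambda$ with values in $H^2_\loc$, by Proposition \ref{prop:lap} and elliptic regularity. Moreover $\Phi$ and $\rho$ are smooth in $(s,\sigma,\lambda)$. So for fixed $t$ both $a_\lambda(t)\in H^1(\Sph)$ and $\omega_\lambda(t)$ are continuous in $\lambda$. By \eqref{eq:key} we have $\|\pi^{1/2}F^+(\lambda)v-a_\lambda(t)\|^2\leq C\omega_\lambda(t)$, locally uniformly in $\lambda$. Hence for $\lambda_1\geq0$ and all large $t$
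\[
\limsup_{\lambda\to\lambda_1}\|F^+(\lambda)v-F^+(\lambda_1)v\|^2\leq C\omega_{\lambda_1}(t),
\]
and the infimum over $t$ of the right-hand side is zero. The case of $F^-$ follows by conjugation. By \eqref{eq:S} the unitary operators $\sS(\lambda)$ then converge to $\sS(\lambda_1)$ on the dense subspace $F^-(\lambda_1)L^2_1$, and hence strongly.
\end{proof}

Our argument does not reproduce the second order radiation condition bounds of \cite[Proposition 4.2]{Sk2}. They are of independent interest, but Theorem \ref{thm:main} does not require them.

\end{document}
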